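\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{The Pseudoarc Has No Generic Homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pseudoarc, chainable continuum, conjugacy class, strong Rokhlin property, ample generics, weak amalgamation, factor}
\subjclass[2020]{54F15, 54H11, 37B45, 03E15}

\begin{document}

\begin{abstract}
We show that every conjugacy class in the homeomorphism group of the pseudoarc is meagre. In particular, this group does not have ample generics. More generally, given any map of a chainable continuum to itself, only a meagre set of homeomorphisms of the pseudoarc are factors of that map. The proof works with relations between finite paths. We show that any finite approximation to a suitable homeomorphism can be refined in two ways which no system on a chainable continuum can realise together.
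\end{abstract}

\maketitle

\section*{Introduction}

Wallman showed in \cite{Wallman1938} that a compact $T_1$ space can be recovered from the combinatorics of its finite covers. When Bice extended this duality to nearness posets in \cite{Bice2019}, one of his stated motives was practical: a countable poset can be assembled from finite graphs, so questions about spaces should become questions of finite combinatorics. For metrisable compacta this plan was carried out by Barto\v{s}, Bice and Vignati in \cite{BBV2025} and \cite{BBV2024}, giving an alternative to the projective Fra\"iss\'e limits of Irwin and Solecki \cite{IrwinSolecki2006}.

The main test case for both approaches is the pseudoarc $P$, whose finite approximations are simply paths. It is the generic continuum, and one naturally asks whether it also carries a generic dynamical system, i.e.\ whether its homeomorphism group $G$ has a comeagre conjugacy class. For the Cantor space, the analogous question has a positive answer, due to Kechris and Rosendal \cite{KechrisRosendal2007}. Kwiatkowska \cite{Kwiatkowska2012} even obtained ample generics there, meaning comeagre diagonal conjugacy classes in all finite powers of the group.

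For the pseudoarc, progress has been slower. Large conjugacy classes were studied in \cite{Kwiatkowska2014} for a related group, the automorphism group of the Irwin--Solecki pre-space. Using spectra of posets, Bice and Malicki \cite{BiceMalicki2024} proved that $G$ has a dense conjugacy class (see their introduction for the status of earlier arguments). Po\'or and Solecki \cite{PoorSolecki2025} extended this to the diagonal action on $G^\mathbb{N}$. Most recently, Malicki \cite{Malicki2026} characterised the existence of generic homeomorphisms by an amalgamation property and verified it for the Cantor and Lelek fans, leaving the pseudoarc for further work.

Here we settle the question.
\begin{center}
\textbf{Every conjugacy class of homeomorphisms of the pseudoarc is meagre.}
\end{center}
In fact conjugacy plays almost no role. By a theorem of Mioduszewski \cite{Mioduszewski1962}, every chainable continuum is an image of $P$. We show that nothing of the kind is true once the continua carry dynamics, even if we ignore a meagre set of systems.
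\begin{center}
\textbf{A map of a chainable continuum has only a meagre set\\ of homeomorphisms of the pseudoarc as factors.}
\end{center}

The general strategy is to refute weak amalgamation, as in \cite{Ivanov1999} and \cite{KechrisRosendal2007}. The final obstruction is unbounded winding around a circle, an idea going back to Waraszkiewicz's proof that continua have no common model \cite{Waraszkiewicz1934}. The difficulty is that the obstruction has to be produced inside an arbitrarily small open set of homeomorphisms, about which we know almost nothing, and yet be detected at a scale fixed in advance. Most of the paper is devoted to this. Although finite paths and relations are our basic objects, we work with their geometric realisations, so no knowledge of spectra is needed.

\section*{Outline}

In \S\ref{Preliminaries} we list the known results that we use. In \S\ref{Words} and \S\ref{Tracks} we develop some elementary combinatorics of labelled paths, and of certain relations which we call tracks.

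In \S\ref{Approximation} we fix an open set $O\subseteq G$ of homeomorphisms that roughly resemble the tent map, and describe part of an arbitrary open $V\subseteq O$ by a sequence of tracks. The finite orbits of these tracks that can be connected to the fixed point form arcs. In \S\ref{MarkedPoints} we locate, along these arcs, the first orbits which linger near the repelling point $2/3$ of the tent map.

The main construction is in \S\ref{Walls}. There we insert an infinite sequence of detours, each containing a wall. An orbit inside the $k$th wall lingers until a certain time $\sigma_k$, and an orbit which lingers somewhat longer must lie beyond that wall. Ramsey's theorem allows all the odd detours to be folded into one finite model, which remembers the parity of the number of walls passed. The even detours yield a second finite model. In \S\ref{Realisation} we realise these models on open sets $V_1,V_2\subseteq V$.

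Finally, in \S\ref{Winding} we show that a system realising both models would have to pass odd and even walls alternately. The two parities would then wind around a square arbitrarily often, which is impossible in a tree-like continuum. The results are summarised in Theorem \ref{Summary} and Corollary \ref{Consequences}.

\section{Preliminaries}\label{Preliminaries}

All maps are continuous, composition is written by juxtaposition and $\|\cdot\|$ is the supremum norm. A \emph{continuum} is a non-empty compact connected metric space. It is \emph{chainable} (\emph{tree-like}) if it has maps to arcs (finite trees) with arbitrarily small fibres. The \emph{pseudoarc} $P$ is the unique non-degenerate hereditarily indecomposable chainable continuum \cite{Bing1951a}. Its homeomorphisms form a Polish group $G$ under uniform convergence. We call $h\in G$ a \emph{factor} of $f:X\to X$ if there is a surjection $\psi:X\to P$ with
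\[\tag{Factor Map}\psi f=h\psi.\]

We need four facts about $P$.
\begin{enumerate}
\item[(P1)] Every $a\in P$ is an endpoint, i.e.\ there are surjections $\xi:P\to[0,1]$ with arbitrarily small fibres such that $\xi(a)=0$ \cite{Bing1951b}.
\item[(P2)] Every map of a chainable continuum to itself has a fixed point \cite{Hamilton1951}.
\item[(P3)] If $\alpha$ and $\beta$ map $P$ onto the same interval and $\eta>0$ then $\|\alpha h-\beta\|<\eta$, for some $h\in G$ \cite[Theorem 4.2]{IrwinSolecki2006}.
\item[(P4)] $G$ has a dense conjugacy class \cite{BiceMalicki2024}.
\end{enumerate}
We also need two standard facts about a continuum $X$.
\begin{enumerate}
\item[(C1)] Each component of a proper closed subset of $X$ meets the boundary of that subset \cite[Chapter V]{Nadler1992}.
\item[(C2)] If $X$ is tree-like then every map from a closed subset of $X$ to $\mathbb{R}^2\setminus\{0\}$ has a continuous real-valued argument.
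\end{enumerate}
For (C2), note that circle-valued maps extend from closed subsets to $X$, as $\dim X\leq1$ \cite[Chapter VI]{HurewiczWallman1941}, and are then null-homotopic \cite{CaseChamberlin1960}.

\section{Words}\label{Words}

A \emph{path} is an interval $[0,k]$, for an integer $k\geq0$, regarded as a graph whose vertices are the integers. Its first and last vertices are denoted by $\bot$ and $\top$. To avoid confusion, a map defined on an interval will be called a \emph{curve}. A map between paths is \emph{simplicial} if it takes vertices to vertices and takes each edge affinely onto an edge or a vertex. In the latter case the edge is \emph{collapsed}.

\begin{dfn}
A \emph{folding} is a simplicial map preserving $\bot$ and $\top$. A \emph{word} in a path $I$ is a path $A$ with a simplicial \emph{labelling} $\ell:A\to I$. The word is \emph{strict} if $\ell$ collapses no edges.
\end{dfn}

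Foldings are necessarily surjective. The following is the well known mountain climbing theorem (see \cite{Whittaker1966}), with its usual parity proof.

\begin{prp}\label{Mountain}
For any foldings $\alpha:A\to C$ and $\beta:B\to C$, there are foldings $\alpha'$ and $\beta'$ with $\alpha\alpha'=\beta\beta'$.
\end{prp}

\begin{proof}
This is clear if $C$ is a point, so assume it is not. If no edges are collapsed then $\{(a,b):\alpha(a)=\beta(b)\}$ is a graph in which $(a,b)$ has degree $u_au_b+d_ad_b$, where $u$ and $d$ count the neighbours with larger and smaller values. This is $1$ at $(\bot,\bot)$ and $(\top,\top)$ and even elsewhere. These two vertices are therefore joined by a walk, whose coordinates are the required foldings. In general, first contract the collapsed edges and then reinsert them, letting one coordinate wait while the other crosses them.
\end{proof}

It follows that we have an equivalence relation on words in $I$ given by
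\[\tag{Equivalence}\ell\sim\ell'\qquad\Leftrightarrow\qquad\ell\alpha=\ell'\beta,\text{ for some foldings $\alpha$ and $\beta$}.\]

\begin{dfn}
Let $I=[0,m]$, where $m>0$ is even. A word in $I$ is \emph{regular} if $\ell(\bot)=0$, $\ell(\top)=m$ and each point whose label is an even integer has a neighbourhood which $\ell$ maps homeomorphically onto a neighbourhood of that label in $I$.
\end{dfn}

So a regular word can only pause or turn at odd labels. In particular, $\bot$ is its only point with label $0$ and $\top$ is its only point with label $m$.

\begin{prp}\label{Reduction}
Let $A$ be a word in a path $[0,m]$.
\begin{enumerate}
\item There is a label-preserving folding of $A$ onto a strict word of length at most $2m^2$. In particular, words in $[0,m]$ fall into finitely many equivalence classes.
\item If $A$ is regular and $o$ is an interior vertex with even label, there is a label-preserving folding $r$ of $A$ onto a strict regular word of length at most $4m^2+2$ such that $r^{-1}\{r(o)\}=\{o\}$.
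\end{enumerate}
\end{prp}

\begin{proof}\
\begin{enumerate}
\item Contract the collapsed edges and divide the result into maximal monotone laps. If some lap has two neighbours and is no longer than either of them, the labelling folds these three laps onto a single lap. This removes two turning points and creates none. When no such lap remains, the lengths of the laps form a strictly increasing sequence followed by a strictly decreasing one. There are then at most $2m$ laps, each of length at most $m$.
\item Keep the two edges at $o$, whose other ends have odd labels, and apply the above procedure to the words on either side. All turning points of the resulting word have odd labels.\qedhere
\end{enumerate}
\end{proof}

\section{Tracks}\label{Tracks}

Again let $I=[0,m]$, where $m>0$ is even. In a product of two paths, a union of horizontal and vertical unit segments with integer endpoints will be called a \emph{grid set}.

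\begin{dfn}
A \emph{track} is an arc from $(0,0)$ to $(m,m)$ within the grid set
\[\Gamma=\{(u,v)\in I^2:u\text{ is an even integer or }v\text{ is an odd integer}\}.\]
\end{dfn}

The points of $\Gamma$ with $v=0$ are leaves of $\Gamma$. So, for any point $(u,v)$ of a track,
\begin{equation}\label{Backwards}
v\text{ is not an odd integer}\ \Rightarrow\ u\text{ is even},\qquad\text{and}\qquad v=0\ \Rightarrow\ u=0.
\end{equation}
The point of the parity conditions is that they put regular words and tracks in general position.

\begin{prp}\label{Lift}
If $A$ is a regular word and $J$ is a track then
\[\{(a,v)\in A\times I:(\ell(a),v)\in J\}\]
is a grid set, and its component $A*J$ containing $(\bot,0)$ is an arc from $(\bot,0)$ to $(\top,m)$. When labelled by the second coordinate, $A*J$ is a regular word.
\end{prp}

\begin{proof}
Call the displayed set $S$. Over a non-collapsed edge of $A$, it is a copy of part of $J$. A collapsed edge has an odd label, so over it $S$ consists of finitely many horizontal edges. Thus $S$ is a grid set, provided it has no isolated points.

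Take $(a,v)\in S$. If $\ell(a)$ is even then $\ell\times\mathrm{id}$ identifies a neighbourhood of $(a,v)$ in $S$ with a neighbourhood of $(\ell(a),v)$ in $J$. Otherwise $a$ is an interior point of $A$ and $J$ passes horizontally through $(\ell(a),v)$, so $S$ agrees with $A\times\{v\}$ near $(a,v)$. Thus $S$ is a compact $1$-manifold whose only boundary points are $(\bot,0)$ and $(\top,m)$. These must be the ends of one component. Finally, if $v$ is even then so is $\ell(a)$, and $J$ is vertical near $(\ell(a),v)$, which yields regularity.
\end{proof}

Note that the projection $A*J\to A$ is a folding. Also, any label-preserving folding $r:A\to A'$ of regular words induces a label-preserving folding
\[r\times\mathrm{id}:A*J\to A'*J.\]

\section{From Homeomorphisms to Tracks}\label{Approximation}

Let $\Lambda(u)=1-|2u-1|$ be the tent map on $[0,1]$ and define a surjection $T$ of $[-1,1]$ by $T(u)=-\operatorname{sgn}(u)\Lambda(|u|)$. Fix a surjection $\theta:P\to[-1,1]$ and let
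\[\varepsilon=1/1000\qquad\text{and}\qquad O=\{h\in G:\|\theta h-T\theta\|<\varepsilon\}.\]
This is open and non-empty, by (P3). Until the end of Theorem \ref{Incompatible}, we assume
\[\textbf{$V$ is a non-empty open subset of $O$}.\]

\begin{prp}\label{Coordinates}
There is a surjection $\xi:P\to[0,1]$, a map $\vartheta:[0,1]\to[0,1]$ and a connected relatively open $U\subseteq[0,1]^2$, containing $(0,0)$ and projecting onto both factors, such that
\begin{enumerate}
\item if $h\in G$ and $(\xi(a),\xi h(a))\in U$, for all $a\in P$, then $h\in V$,
\item $\|\vartheta\xi-|\theta|\|<\varepsilon$ and $\vartheta(0)<2\varepsilon$,
\item $|\vartheta(v)-\Lambda\vartheta(u)|<4\varepsilon$, for all $(u,v)\in U$.
\end{enumerate}
\end{prp}

\begin{proof}
Take $h_0\in V$ and, by (P2), a fixed point $a_0$ of $h_0$. As $|T(u)-u|\geq|u|$, we have $|\theta(a_0)|<\varepsilon$. Take $\xi$ as in (P1) with $\xi(a_0)=0$ and with fibres of diameter less than a small $\delta$. By compactness, preimages of short enough intervals also have diameter less than $\delta$. For small $\delta$, linear interpolation then yields $\vartheta$ satisfying (2).

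The continuum $\{(\xi(a),\xi h_0(a)):a\in P\}$ contains $(0,0)$ and projects onto both factors. It satisfies (3), as $|T(u)|=\Lambda(|u|)$ and $\Lambda$ is $2$-Lipschitz. Let $U$ be a small connected open neighbourhood of it. Given $h$ as in (1) and $a\in P$, we then have $a'$ within $\delta$ of $a$ such that $h_0(a')$ is within $\delta$ of $h(a)$. For small $\delta$, this implies $h\in V$.
\end{proof}

A \emph{loop} is a curve in $[0,1]$ which starts and ends at $0$, and its \emph{height} is its maximum. For $H,H'>0$, write $H\to H'$ if there is a curve in $U$ starting at $(0,0)$ whose two coordinates have maxima $H$ and $H'$. Note that $1\to1$.

\begin{prp}\label{Loops}
If $\varphi$ and $\varphi'$ are loops of heights $H\to H'$ then there are endpoint-preserving curves $u$ and $v$ in their domains such that $(\varphi u,\varphi'v)$ lies in $U$.
\end{prp}

\begin{proof}
Given two loops $\alpha$ and $\beta$ of equal height, we can make $\|\alpha u-\beta v\|$ arbitrarily small with endpoint-preserving $u$ and $v$. Indeed, it suffices to cut both at a maximum, approximate the halves by rescaled foldings and apply Proposition \ref{Mountain}.

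Running a curve witnessing $H\to H'$ forwards and backwards gives a curve $(\alpha,\alpha')$ in $U$ whose coordinates are loops of heights $H$ and $H'$. First make $\alpha u_1$ close to $\varphi v_1$ and then make $\alpha'u_1u_2$ close to $\varphi'v_2$. Then $(\varphi v_1u_2,\varphi'v_2)$ is close to $(\alpha,\alpha')u_1u_2$ and hence lies in $U$.
\end{proof}

\begin{prp}\label{Heights}
There is an eventually constant sequence $0<H_{-1}\leq H_0\leq H_1\leq\cdots$ with $H_t\to H_{t+1}$, for all $t\geq-1$, such that
\[\max\vartheta[0,H_{-1}]<1/2\qquad\text{and}\qquad\max\vartheta[0,H_0]>9/10.\]
\end{prp}

\begin{proof}
Take a walk $(u_j,v_j)$ from $(0,0)$ along the edges of a fine square grid, staying in $U$, in which both coordinates attain $1$. We may assume $\vartheta$ varies by less than $\varepsilon$ on each grid interval. As $\max\vartheta>1-\varepsilon$, there is a least $j_{-1}$ with $\vartheta(u_{j_{-1}})>1/2-2\varepsilon$. Let $H_{-1}$ and $H_0$ be the maxima of $u_j$ and $v_j$ over $j\leq j_{-1}$. The first inequality holds by the choice of $j_{-1}$ and the second by Proposition \ref{Coordinates} (3). In particular, $0<H_{-1}<H_0$. Recursively, take $j_t\geq j_{t-1}$ with $\max_{j\leq j_t}u_j=H_t$ and let $H_{t+1}=\max_{j\leq j_t}v_j$. The sequence is non-decreasing and takes only finitely many values.
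\end{proof}

For large even $m$, let $I=[0,m]$ and, for $t\geq0$, define maps on $I$ by
\[\varphi_t(u)=H_t\Lambda(u/m)\qquad\text{and}\qquad\vartheta_t=\vartheta\varphi_t.\]
By Proposition \ref{Loops}, the open set $\{(u,v)\in[0,1]^2:(H_t\Lambda(u),H_{t+1}\Lambda(v))\in U\}$ contains a curve from $(0,0)$ to $(1,1)$. It therefore contains a rescaled track, for all sufficiently large even $m$. Only finitely many such open sets occur. So we can fix $m$ and an eventually constant sequence of tracks $(J_t)_{t\geq0}$ such that each $\vartheta_t$ varies by less than $\varepsilon$ on each edge of $I$ and
\begin{equation}\label{Legal}
(u,v)\in J_t\qquad\Rightarrow\qquad(\varphi_t(u),\varphi_{t+1}(v))\in U.
\end{equation}

\section{Marked Points}\label{MarkedPoints}

Define regular words by $M_0=I$ and $M_{t+1}=M_t*J_t$. So $M_t$ is the component of $(0,\ldots,0)$ in
\[\{(x_0,\ldots,x_t)\in I^{t+1}:(x_s,x_{s+1})\in J_s,\text{ for all }s<t\},\]
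labelled by its last coordinate. We write $x|s$ for $(x_0,\ldots,x_s)$ and let
\[N_\delta=[2/3-\delta,2/3+\delta].\]

\begin{dfn}
We call $x\in I^{t+1}$ \emph{marked} if
\[\tag{Marked}\forall s\leq t\ (\vartheta_s(x_s)\in N_{1/8}).\]
\end{dfn}

As $\vartheta(0)<2\varepsilon$, a marked point has $x_0\neq0,m$. On $N_{1/8}$, the tent map doubles the distance to its fixed point $2/3$. So \eqref{Legal} and Proposition \ref{Coordinates} (3) show that
\begin{equation}\label{Nested}
x\in M_t\text{ is marked}\qquad\Rightarrow\qquad\forall s<t\ (\vartheta_s(x_s)\in N_{1/16+2\varepsilon}\subseteq N_{1/15}).
\end{equation}

\begin{prp}\label{Gate}
There is a sequence $y=(y_0,y_1,\ldots)$ of even integers and there are integers $\tau(s)>s$ such that, for all $s$,
\begin{enumerate}
\item $y|s$ is an interior vertex of $M_s$ and $\vartheta_s(y_s)\in N_{1/15}$,
\item every curve in $M_{\tau(s)}$ from $\bot$ to a marked point passes through a point $w$ with $w|s=y|s$.
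\end{enumerate}
\end{prp}

\begin{proof}
First we claim that each $M_t$ has a subarc of marked points on which $\vartheta_t\ell$ has range $N_{1/8}$. For $t=0$, this follows from Proposition \ref{Heights}. Given such a subarc of $M_t$, some subarc of $M_{t+1}$ projects onto it. There $\vartheta_{t+1}\ell$ comes within $4\varepsilon$ of both ends of $N_{1/4}$, so a further subarc is as required.

Thus $M_t$ has a first marked point $w_t\neq\bot$. Say $t\geq1$. By \eqref{Nested}, the points just before $w_t$ satisfy the marking condition for all $s<t$, so they must fail it for $s=t$. The last coordinate is therefore non-constant on the edge containing these points. Along this edge the other coordinates are constant, and even, by \eqref{Backwards}. So all coordinates of $w_t$ but the last are even integers.

By K\"onig's lemma, we have a sequence $y$ of even integers such that, for each $s$, there is $\tau(s)>s$ with $w_{\tau(s)}|s=y|s$. Then (1) follows from \eqref{Nested} and $y_0\neq0,m$. As $M_{\tau(s)}$ is an arc, (2) holds with $w=w_{\tau(s)}$.
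\end{proof}

Next we replace the words $M_t$ with words of bounded length which still single out $y$. Let $\Omega_0=I$, $q_0=\mathrm{id}$ and $o_0=y_0$. Recursively, apply Proposition \ref{Reduction} (2) at the vertex $(o_t,y_{t+1})$ to obtain
\[r_t:\Omega_t*J_t\to\Omega_{t+1},\]
and let $o_{t+1}=r_t(o_t,y_{t+1})$ and $q_{t+1}=r_t(q_t\times\mathrm{id})$. Then each $q_t:M_t\to\Omega_t$ is a label-preserving folding onto a strict regular word, and
\begin{equation}\label{Unique}
r_t^{-1}\{o_{t+1}\}=\{(o_t,y_{t+1})\}\qquad\text{and}\qquad q_t^{-1}\{o_t\}=\{y|t\}.
\end{equation}

The folding $q_t$ may well identify other marked points with unmarked ones. We retain only the following finite amount of information about them.

\begin{dfn}
Let $\mathcal{C}_t$ consist of all words in the path $\Omega_t$ that are equivalent to $q_t\beta$, for some word $\beta$ in $M_t$ running from $\bot$ to a marked vertex.
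\end{dfn}

We also need the initial segments from which detours will be built. For $s\geq1$, let $v_s$ be the vertex of $M_s$ just before $y|s$. As $M_s$ is regular, the edge between them changes the last coordinate, and hence only that coordinate. Thus
\begin{equation}\label{Before}
v_s|(s-1)=y|(s-1)
\end{equation}
and, in particular, $v_s\neq\bot$. Let $M^s_s=[\bot,v_s]\subseteq M_s$. For $t\geq s$, let $M^s_{t+1}$ be the shortest initial segment of $M_{t+1}$ projecting onto $M^s_t$, so that this projection is a folding. Apply Proposition \ref{Reduction} (1) to each $M^s_t$ to obtain
\[e^s_t:M^s_t\to E^s_t.\]
Note that $\bot$ is the only point of $E^s_t$ with label $0$, and that $E^s_t$ is not a single point.

By Proposition \ref{Reduction}, there are only finitely many possibilities for $(\Omega_t,o_t,\mathcal{C}_t)$ and for $E^s_t$. So Ramsey's theorem yields eight positive integers
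\[\sigma_1<\sigma_2<p<\sigma_3<\sigma_4<\sigma_5<\sigma_6<p'\]
such that $H_t$ and $J_t$ are constant for $t\geq\sigma_1$ and, as $s<t$ range over this list,
\begin{equation}\label{Ramsey}
(\Omega_s,o_s,\mathcal{C}_s)=(\Omega_t,o_t,\mathcal{C}_t),\qquad E^s_t\text{ is a fixed word}\qquad\text{and}\qquad\tau(s)<t.
\end{equation}
Let $n=p'-p$ and $\tau_k=\tau(\sigma_k)$, for $k\leq6$. Extend these sequences by $\sigma_{k+4}=\sigma_k+n$ and $\tau_{k+4}=\tau_k+n$, for $k\geq3$, so that
\begin{equation}\label{Interlace}
\sigma_1<\tau_1<\sigma_2<\tau_2<\sigma_3<\cdots.
\end{equation}
Let $\bar t=t$ if $t<p$, and otherwise let $\bar t\in[p,p')$ be congruent to $t$ modulo $n$. Note that $J_t=J_{\bar t}$ and $\varphi_t=\varphi_{\bar t}$, and that $t\mapsto\bar t$ is a translation on each $[\sigma_k-1,\tau_k]$.

\section{Detours and Walls}\label{Walls}

In this section and the next, we fix $i\in\{1,2\}$ and assume
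\[\textbf{all indices $j$ and $k$ have the same parity as $i$}.\]

The \emph{detour} $Q^s_t$ is the word consisting of $E^s_t$, followed by a path $[0,2]$ with constant label, called its \emph{wall}, followed by the reverse of $E^s_t$. We call the two copies of $E^s_t$ its \emph{halves}. The only points of a detour with label $0$ are its ends.

For $t\leq p'$, let $\Pi_t$ be the concatenation of the detours $Q^{\sigma_k}_t$ with $\sigma_k\leq t$, in order of increasing $k$, followed by $\Omega_t$. We call $\Omega_t$ the \emph{core} of $\Pi_t$. Also let
\[Z=([0,1]\times\{0\})\cup(\{1\}\times[0,2])\cup([1,2]\times\{2\}),\]
a connected relation on $[0,2]$ under which $0$ can only go to $0$ and $2$ can only go to $2$.

\begin{dfn}\label{Relation}
For $t<p'$, the relation $R_t\subseteq\Pi_t\times\Pi_{t+1}$ consists of the following.
\begin{enumerate}
\item The \emph{old pairs}, in $Q^s_t\times Q^s_{t+1}$, for each $s=\sigma_k\leq t$. These are the pairs of $Z$ between the walls, together with the pairs
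\[(e^s_t(x|t),e^s_{t+1}(x)),\quad\text{for }x\in M^s_{t+1},\]
both between the first halves and between the second halves.
\item The \emph{new pairs}, in $\Omega_t\times Q^s_s$, if $s=t+1$ is some $\sigma_k$. These are the pairs $(o_t,w)$, for $w$ in the wall, together with the pairs
\[(q_t(x|t),e^s_s(x)),\quad\text{for }x\in M^s_s,\]
with the second coordinate taken in either half.
\item The \emph{core pairs} $(u,r_t(u,v))\in\Omega_t\times\Omega_{t+1}$, for $(u,v)\in\Omega_t*J_t$.
\end{enumerate}
\end{dfn}

By \eqref{Ramsey}, we can write $\Pi_p=Q\Omega$ and $\Pi_{p'}=QQQ\Omega$, for a single detour $Q$. So there is a label-preserving folding $\Pi_{p'}\to\Pi_p$ which reflects the middle copy of $Q$ and is the identity on the other three pieces. We now replace $\Pi_{p'}$ with $\Pi_p$, applying this folding to the second coordinate of $R_{p'-1}$. We then set $\Pi_t=\Pi_{\bar t}$ and $R_t=R_{\bar t}$, for all $t$.

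\begin{prp}\label{Connected}
Each $R_t$ is a connected grid set containing $(\bot,\bot)$ and $(\top,\top)$, and $(\ell(u),\ell(v))\in J_t$, for all $(u,v)\in R_t$.
\end{prp}

\begin{proof}
In the order listed, the pieces join up to form a curve from $(\bot,\bot)$ to $(\top,\top)$. Here the first coordinate of the new pairs runs from the start of the core to $o_t$, by \eqref{Before}, waits there while the second crosses the wall, and then returns. Each edge of $M_{t+1}$ or $\Omega_t*J_t$ either has a constant label or projects to a point of $M_t$ or $\Omega_t$. As the words $E^s_{t+1}$ and $\Omega_{t+1}$ are strict, its image is therefore horizontal, vertical or a point. The claim about labels is immediate, and all these properties are preserved by the folding at $p'$.
\end{proof}

Define the space of \emph{orbits}, with the product topology, by
\[Y=\{(z_t)_{t\geq0}:(z_t,z_{t+1})\in R_t,\text{ for all }t\}.\]
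It contains the constant orbits, which we again denote by $\bot$ and $\top$. By \eqref{Backwards}, for any finite or infinite orbit,
\begin{equation}\label{Zero}
\ell(z_{t+1})=0\qquad\Rightarrow\qquad\ell(z_t)=0.
\end{equation}

Define $b_k:Y\to[0,1]$ by the position of $z_{\sigma_k}$ relative to the last wall of $\Pi_{\sigma_k}$, i.e.\ the wall just created: $b_k(z)$ is $0$ before this wall, $1$ after it and linear across it. Also let $c_t:\Pi_t\to[-1,1]$ start at $1$, change sign linearly across each wall and be constant elsewhere. Note that the folding at $p'$ preserves these signs.

First we note that the single function $c_p$ remembers the parity of the number of walls passed, no matter how large this number becomes.

\begin{prp}\label{Parity}
If $z\in Y$ and $b_k(z)\in\{0,1\}$ whenever $\sigma_k\leq t$, then
\[c_t(z_t)=\prod_{\sigma_k\leq t}(-1)^{b_k(z)}.\]
\end{prp}

\begin{proof}
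This holds for $t=0$, as $c_0=1$. If it holds for $t$ then $z_t$ is not interior to a wall. If $(z_t,z_{t+1})$ is old then it preserves the sign, and $b_k(z)=0$ if $t+1=\sigma_k$. If it is a core pair and $t+1$ is not any $\sigma_k$, it again preserves the sign. In the remaining cases, $t+1=\sigma_k$ and both $z_t$ and $z_{t+1}$ lie after all the old walls. The sign then changes precisely when $z_{t+1}$ also lies after the new wall, i.e.\ when $b_k(z)=1$.
\end{proof}

Next we see that orbits inside a wall linger near $2/3$.

\begin{prp}\label{InWall}
If $z\in Y$ and $0<b_k(z)<1$ then $\vartheta_t\ell(z_t)\in N_{1/15}$, for all $t<\sigma_k$.
\end{prp}

\begin{proof}
We claim that $z_t=o_{\bar t}$, for all $t<\sigma_k$. For $t=\sigma_k-1$, this is because no other point is related to the interior of the new wall. An interior point of the core can only be reached by a core pair, so the claim follows from \eqref{Unique} by downward induction. Now apply Proposition \ref{Gate} (1).
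\end{proof}

The key result is the following partial converse.

\begin{thm}\label{BeyondWall}
If $z$ is in the component of $\bot$ in $Y$ then
\[\forall t\leq\tau_k\ (\vartheta_t\ell(z_t)\in N_{1/10})\qquad\Rightarrow\qquad b_k(z)=1.\]
\end{thm}

\begin{proof}
Assume the left side holds but $b_k(z)<1$. We will construct a curve contradicting Proposition \ref{Gate} (2). Throughout we use the fact that a point with non-zero label lies in just one of the detours or the core.

As $\ell(z_0)\neq0$, all labels of $z$ are non-zero, by \eqref{Zero}. Now $z_0$ is in the core but $z_{\sigma_k}$ is not, so $z$ first leaves the core by a new pair, at a time $\sigma=\sigma_j$ with $j\leq k$. Let $\tau=\tau_j$ and $s=\bar\sigma$, and write $Q_t$ for the detour $Q^s_{\bar t}$, when $\sigma\leq t\leq\tau$. Then $z_t$ is interior to $Q_t$, for all these $t$.

The finite orbits $(u_0,\ldots,u_\tau)$ form a subcomplex of the cubical complex $\Pi_0\times\cdots\times\Pi_\tau$, and $z|\tau$ is in the component of $\bot$. Take a vertex $z'$ of the smallest cube containing $z|\tau$. As $1/10+\varepsilon<1/8$, the labels of $z'$ form a marked sequence. In particular, they are non-zero and $z'_\tau$ is interior to $Q_\tau$. Take an edge walk in the subcomplex from $\bot$ to $z'$, and discard everything before the last vertex whose $\tau$th coordinate is not interior to $Q_\tau$. This leaves a walk $(\gamma_0,\ldots,\gamma_\tau)$, ending at $z'$, in which $\gamma_\tau$ stays in $Q_\tau$ and starts at an end of $Q_\tau$. By \eqref{Zero}, the labels
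\[x_t=\ell\gamma_t\]
all start at $0$. For $t<\sigma$, let $\alpha_t$ be $\gamma_t$ followed by the retraction of $\Pi_t$ onto its core which collapses the detours to the start of the core. So $\alpha_t$ is a word in $\Omega_{\bar t}$ starting at $\bot$.

We claim that, at every point of the walk,
\begin{gather}
\label{Core}\ell\alpha_t=x_t\quad(t<\sigma)\qquad\text{and}\qquad\alpha_{t+1}=r_{\bar t}(\alpha_t,x_{t+1})\quad(t+1<\sigma),\\
\label{Avoid}(\alpha_{\sigma-1},x_\sigma)\neq(o_{s-1},y_s).
\end{gather}
Where $x_\sigma=0$, all earlier labels are $0$ and each $\alpha_t$ is $\bot$, so both hold. Where $x_\sigma\neq0$, all later labels are non-zero. Going backwards from $\gamma_\tau$, we then see that $\gamma_\sigma$ is interior to $Q_\sigma$, so $(\gamma_{\sigma-1},\gamma_\sigma)$ is a new pair. Thus $\gamma_{\sigma-1}$ is in the core and
\[(\alpha_{\sigma-1},x_\sigma)\in(q_{s-1}\times\mathrm{id})(M^s_s).\]
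As $y|s\notin M^s_s$, \eqref{Avoid} follows from \eqref{Unique}. Continuing backwards, the pairs $(\gamma_t,\gamma_{t+1})$ are core pairs as long as $x_{t+1}\neq0$, while from the first zero label down each $\alpha_t$ is $\bot$. This proves \eqref{Core}.

Next we claim that $\alpha_t\in\mathcal{C}_{\bar t}$, for all $t<\sigma$. This holds for $t=0$, as $\alpha_0=x_0$ runs from $\bot$ to a marked vertex of $M_0$. Say it holds for $t$, where $t+1<\sigma$. After precomposing the whole walk with a folding, we may assume
\begin{equation}\label{Splice}
\alpha_t=q_{\bar t}\beta,
\end{equation}
for some word $\beta$ in $M_{\bar t}$ from $\bot$ to a marked vertex. Then $\ell\beta=x_t$ and $(x_t,x_{t+1})$ lies in $J_{\bar t}$, so $(\beta,x_{t+1})$ is a curve in $M_{\bar t+1}$ from $\bot$ to a marked vertex. It is simplicial, as both its coordinates are simplicial and it lies in a grid set. By \eqref{Core},
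\[q_{\bar t+1}(\beta,x_{t+1})=r_{\bar t}(\alpha_t,x_{t+1})=\alpha_{t+1}.\]
Thus $\alpha_{t+1}\in\mathcal{C}_{\bar t+1}=\mathcal{C}_{\overline{t+1}}$, where we use \eqref{Ramsey} if $\bar t+1=p'$. This proves the claim.

Finally, arrange \eqref{Splice} for $t=\sigma-1$. Then $(\beta,x_\sigma,\ldots,x_\tau)$ is a curve in $M_{\tau(s)}$ from $\bot$ to a marked point. By Proposition \ref{Gate} (2), at some point of it we have $(\beta,x_\sigma)=y|s$. There $(\alpha_{\sigma-1},x_\sigma)=(o_{s-1},y_s)$, contradicting \eqref{Avoid}.
\end{proof}

\begin{rmk}
The role of $\mathcal{C}_t$ is much like that of the state of a finite automaton in the pumping lemma. The periodic continuation of $y|p'$ need not agree with $y$. The equality $\mathcal{C}_p=\mathcal{C}_{p'}$ lets us transfer any shortcut around a late wall back to one of the first six walls, where we know there is none.
\end{rmk}

\section{From Relations to Homeomorphisms}\label{Realisation}

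We now show that these orbits are followed by a whole open set of homeomorphisms.

\begin{thm}\label{Realise}
There is a non-empty open $V_i\subseteq V$, together with closed sets $B\subseteq C\subsetneq P$ and maps $\lambda_t:P\to\Pi_t$, for $t<p'$, such that each $h\in V_i$ has an associated map $\zeta:C\to Y$ satisfying the following.
\begin{enumerate}
\item $B$ contains all fixed points of $h$, and $|\theta|<1/2+2\varepsilon$ on $B$.
\item $\zeta=\bot$ on $B$ and $\zeta=\top$ on the boundary of $C$.
\item For all $a\in C\setminus B$ and $t\geq0$,
\[\zeta(a)_t=\lambda_{\bar t}h^t(a)\qquad\text{and}\qquad\bigl|\vartheta_t\ell(\zeta(a)_t)-|\theta h^t(a)|\bigr|<2\varepsilon.\]
\end{enumerate}
\end{thm}

\begin{proof}
First we assemble the relations $R_t$ into one relation on an interval. Let $\widehat\Pi_t$ be $\Pi_t$ with a collar $[0,2]$ added at each end. Extend $R_t$ to $\widehat R_t\subseteq\widehat\Pi_t\times\widehat\Pi_{t+1}$ by a copy of $Z$ between the initial collars and another between the final collars. So the only successor of an end of $\widehat\Pi_t$ is the corresponding end of $\widehat\Pi_{t+1}$. Taking further non-degenerate intervals $D_t$, form the concatenation
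\[L=D_{-1}\widehat\Pi_0D_0\widehat\Pi_1D_1\cdots\widehat\Pi_{p'-1}D_{p'-1}=[0,l].\]
Define $\Phi:L\to[0,1]$ to be $\varphi_t\ell$ on $\Pi_t$, zero on the collars, a loop of height $H_t$ on $D_t$, for $t<p'-1$, and a loop of height $1$ on $D_{p'-1}$. By Proposition \ref{Connected} and \eqref{Legal}, each $\widehat R_t$ lies in the open set
\[U'=\{(u,v)\in L^2:(\Phi(u),\Phi(v))\in U\}.\]

Write $\widehat\Pi_t=[f_t,g_t]\subseteq L$, remembering that $\widehat\Pi_{p'}=\widehat\Pi_p$. We join the $\widehat R_t$ by curves in $U'$ over the intervals $D_t$, with the following endpoints.
\[\begin{array}{l|l|l|l}
\text{over}&\text{from}&\text{to}&\text{heights}\\ \hline
D_{-1}&(0,0)&(f_0,f_1)&H_{-1}\to H_0\\
D_t\ (0\leq t\leq p'-2)&(g_t,g_{t+1})&(f_{t+1},f_{t+2})&H_t\to H_{t+1}\\
D_{p'-1}&(g_{p'-1},g_p)&(l,l)&1\to1
\end{array}\]
In each row, the restrictions of $\Phi$ to the interval between the first coordinates and to the interval between the second coordinates are loops with the heights shown. For $t=p'-2$, the second interval runs backwards from $g_{p'-1}$ to $f_p$, and here we use the fact that the heights are constant from $H_p$ on. So the curves exist, by Proposition \ref{Loops}. As $U'$ is open, we can take each to consist of finitely many horizontal and vertical segments and to lie over the interior of $D_t$, except at its endpoints.

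Let $R\subseteq U'$ be the union of these curves and the $\widehat R_t$. It is a connected finite union of horizontal and vertical segments containing $(0,0)$ and $(l,l)$, and
\begin{equation}\label{Invariant}
(u,v)\in R\text{ and }u\in\widehat\Pi_t\qquad\Rightarrow\qquad(u,v)\in\widehat R_t.
\end{equation}

To control the fixed points, we double $R$ and let the two copies be swapped. Specifically, the set
\[\{(u,-v):(u,v)\in R\}\cup\{(-u,v):(u,v)\in R\}\]
is the range of a curve $(F_1,F_2)$ on $[0,1]$, and both $F_1$ and $F_2$ map onto $[-l,l]$. As $\Phi(|F_1|)$ maps onto $[0,1]$, (P3) yields surjections $\rho:P\to[0,1]$ with $\Phi(|F_1\rho|)$ arbitrarily close to $\xi$. We also have non-decreasing maps $\mu:L\to L$, arbitrarily close to the identity, which fix each coordinate of each endpoint of the segments of $R$ and are constant near each such coordinate. Any such $\mu\times\mu$ maps a neighbourhood of $R$ into $R$. Let
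\[\lambda=\mu(|F_1\rho|):P\to L\qquad\text{and}\qquad V_i=\{h\in G:\|F_1\rho h-F_2\rho\|<\eta\}.\]
Then $\lambda$ is surjective, and $V_i$ is open and non-empty for every $\eta>0$, again by (P3).

For $h\in V_i$, the pair $(|F_1\rho|,|F_1\rho h|)$ stays within $\eta$ of $R$. So if we first make the approximations good enough and then make $\eta$ small enough, we can ensure the following, for all $h\in V_i$.
\begin{itemize}
\item The pair $(\xi,\xi h)$ stays close to the compact set $(\Phi\times\Phi)(R)\subseteq U$, so $h\in V$, by Proposition \ref{Coordinates} (1).
\item $\|\vartheta\Phi\lambda-|\theta|\|<2\varepsilon$, by Proposition \ref{Coordinates} (2).
\item $(\lambda(a),\lambda h(a))\in R$, for all $a\in P$.
\item If $h(a)=a$ then $\lambda(a)=0$. Indeed, $F_1$ and $F_2$ have opposite signs, so $|F_1\rho(a)|\leq|F_1\rho(a)-F_2\rho(a)|<\eta$.
\end{itemize}

Let $B=\lambda^{-1}(D_{-1})$ and $C=\lambda^{-1}(D_{-1}\cup\widehat\Pi_0)$. Then (1) follows from Proposition \ref{Heights}. Let $\lambda_t$ be $\lambda$ followed by the monotone retraction of $L$ onto $\Pi_t$. If $\lambda(a)\in\widehat\Pi_0$ then $(\lambda h^t(a),\lambda h^{t+1}(a))\in\widehat R_t$, for all $t$, by \eqref{Invariant}. The retractions take $\widehat R_t$ to $R_t$, so
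\[\zeta(a)=(\lambda_{\bar t}h^t(a))_{t\geq0}\in Y.\]
This orbit is $\bot$ if $\lambda(a)=f_0$, so $\zeta$ extends continuously to $C$ with value $\bot$ on $B$. It is $\top$ if $\lambda(a)=g_0$, which is the case on the boundary of $C$. This proves (2), while (3) holds because retracting $\widehat\Pi_t$ onto $\Pi_t$ does not change $\Phi$.
\end{proof}

\section{Winding}\label{Winding}

We now consider both parities at once, adding a superscript $i$ to the objects of the last two sections where necessary.

\begin{thm}\label{Incompatible}
Let $f$ be a map of a tree-like continuum $X$ to itself with a fixed point. If $\psi_1$ and $\psi_2$ are factor maps from $f$ to $h_1\in V_1$ and $h_2\in V_2$ then
\[\|\theta\psi_1-\theta\psi_2\|\geq\varepsilon.\]
\end{thm}

\begin{proof}
Assume otherwise. By Theorem \ref{Realise} (1), a fixed point of $f$ lies in both sets $B_i=\psi_i^{-1}(B^i)$. Let $K$ be its component in the proper closed set $\psi_1^{-1}(C^1)\cap\psi_2^{-1}(C^2)$. For each $k\geq1$, take $i$ of the same parity and let
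\[\beta_k=b_k\zeta^i\psi_i:K\to[0,1].\]
This is $0$ on $K\cap B_i$, so every $\beta_k$ vanishes at the fixed point. By (C1) and Theorem \ref{Realise} (2), $K$ also has a point at which $\beta_k=1$ for all odd $k$ or for all even $k$.

We claim that, for $x\in K$,
\begin{equation}\label{Alternate}
0<\beta_k(x)<1\qquad\Rightarrow\qquad x\notin B_1\cup B_2\quad\text{and}\quad\forall j<k\ (\beta_j(x)=1).
\end{equation}
Indeed, the left side implies $x\notin B_i$, for the $i$ with the parity of $k$. By Proposition \ref{InWall} and Theorem \ref{Realise} (3), $|\theta\psi_if^t(x)|\in N_{1/15+2\varepsilon}$, for all $t<\sigma_k$. So for \emph{both} values of $i$ and all $t<\sigma_k$,
\[|\theta\psi_if^t(x)|\in N_{1/15+3\varepsilon}.\]
Taking $t=0$ gives $x\notin B_1\cup B_2$. By Theorem \ref{Realise} (3) again, both orbits $z=\zeta^i\psi_i(x)$ satisfy $\vartheta_t\ell(z_t)\in N_{1/15+5\varepsilon}\subseteq N_{1/10}$, for all $t<\sigma_k$. As $K$ is connected, each is in the component of $\bot$ in its orbit space. Now Theorem \ref{BeyondWall} and \eqref{Interlace} prove the claim.

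Take any $j\geq1$ and let $t=p+jn$ and $d=4j+2$, so that $\sigma_k\leq t$ precisely when $k\leq d$. By \eqref{Alternate}, $\beta=(\beta_1,\ldots,\beta_d)$ maps $K$ into
\[\mathbb{T}=\{b\in[0,1]^d:0<b_k<1\ \Rightarrow\ b_1=\cdots=b_{k-1}=1\}.\]
This is a graph with $2^d$ vertices and $\sum_k2^{d-k}=2^d-1$ edges. It is connected, as repeatedly raising the first zero leads from any vertex to $(1,\ldots,1)$. Thus $\mathbb{T}$ is a tree. Let $S$ be the boundary of the square $[-1,1]^2$ and define $g:\mathbb{T}\to S$ by
\[g(b)=\bigl(\cos\pi(b_1+b_3+\cdots+b_{d-1}),\ \cos\pi(b_2+b_4+\cdots+b_d)\bigr).\]
As $\mathbb{T}$ is a tree, $g$ has a continuous argument $A$. Each edge is mapped homeomorphically onto a side of $S$, so $A$ varies by $\pi/2$ along it. Let $\mathbf{e}_k$ be the vertex consisting of $k$ ones followed by zeros. The points $g(\mathbf{e}_0),g(\mathbf{e}_1),\ldots$ run anticlockwise through the corners of $S$, so
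\[A(\mathbf{e}_k)=A(\mathbf{e}_0)+k\pi/2.\]

One of $\beta_{d-1}$ and $\beta_d$ takes both values $0$ and $1$ on $K$, and so takes the value $1/2$ at some $x_1\in K$. By \eqref{Alternate}, the first $d-2$ coordinates of $\beta(x_1)$ are $1$. Such points form a subtree with three edges which contains $\mathbf{e}_{d-2}$, so
\begin{equation}\label{Far}
A\beta(x_1)-A(\mathbf{e}_1)\geq(d-6)\pi/2.
\end{equation}
As $\mathbf{e}_0$ is a leaf, $\mathbb{T}'=\mathbb{T}\setminus[\mathbf{e}_0,\mathbf{e}_1)$ is closed, with boundary $\{\mathbf{e}_1\}$. Let $K'$ be the component of $x_1$ in $\beta^{-1}(\mathbb{T}')$, which is a proper closed subset of $K$. By (C1), we have $x_0\in K'$ with $\beta(x_0)=\mathbf{e}_1$.

Now consider the map
\[c=(c^1_p\lambda^1_p\psi_1,\ c^2_p\lambda^2_p\psi_2):X\to[-1,1]^2.\]
By (C2), $c$ has a continuous argument $\Theta$ on the compact set $c^{-1}(S)$. Crucially, neither $c$ nor $\Theta$ depends on $j$.

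For every $x\in K'$, there is an $i$ such that $x\notin B_i$ and $\beta_k(x)\in\{0,1\}$, for all $k\leq d$ of the same parity as $i$. To see this, note that if some coordinate of $\beta(x)$ is fractional then the opposite parity works, by \eqref{Alternate}. If none is then, as $\beta(x)\neq\mathbf{e}_0$, some $\beta_k(x)$ is $1$, and the parity of $k$ works. For such $i$, Proposition \ref{Parity} and Theorem \ref{Realise} (3) show that $cf^t(x)$ and $g\beta(x)$ have the same $i$th coordinate, which is $\pm1$. So these two points lie on a common side of $S$.

It follows that $\Theta f^t-A\beta$ is defined on $K'$ and is never an odd multiple of $\pi$. As $K'$ is connected, it varies by less than $2\pi$. Comparing its values at $x_0$ and $x_1$, \eqref{Far} yields
\[2\|\Theta\|\geq(d-6)\pi/2-2\pi=(2j-4)\pi.\]
As $j$ was arbitrary, this is a contradiction.
\end{proof}

\begin{rmk}
Taking $X=P$ and $\psi_1=\mathrm{id}$, we see that no $g\in G$ with $\|\theta g-\theta\|<\varepsilon$ conjugates an element of $V_1$ into $V_2$. This neighbourhood of the identity does not depend on $V$. So Rosendal's criterion for a comeagre orbit fails, this being the topological form of weak amalgamation used in \cite{Malicki2026}.
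\end{rmk}

We can now state the main result as follows.

\begin{thm}\label{Summary}
Let $f$ be a map of a chainable continuum to itself or, more generally, a map of a tree-like continuum to itself which has a fixed point. Then
\begin{center}
\textbf{\upshape the homeomorphisms of the pseudoarc\\ that are factors of $f$ form a meagre set}.
\end{center}
\end{thm}

\begin{proof}
By (P2), it suffices to consider the more general case. Let $X$ be the domain of $f$ and let $\mathcal{F}\subseteq G$ be the set of factors of $f$. Cover the separable space $C(X,[-1,1])$ by countably many sets of diameter less than $\varepsilon$. Let $\mathcal{F}_k$ consist of those $h$ having a factor map $\psi$ with $\theta\psi$ in the $k$th set. For any non-empty open $V\subseteq O$, Theorem \ref{Incompatible} shows that $\mathcal{F}_k$ misses one of the non-empty open sets $V_1,V_2\subseteq V$. So each $\mathcal{F}_k\cap O$ is nowhere dense, and $\mathcal{F}\cap O$ is meagre.

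As $\mathcal{F}$ is invariant under conjugation, it is also meagre in every conjugate of $O$. By (P4), the union of these conjugates is a dense open set. Countably many of them cover this union, so $\mathcal{F}$ is meagre in $G$.
\end{proof}

\begin{cor}\label{Consequences}\
\begin{enumerate}
\item For every $k\geq1$, every diagonal conjugacy class in $G^k$ is meagre. So the pseudoarc has no generic homeomorphism and $G$ does not have ample generics.
\item No countable family of maps of chainable continua has all elements of $G$ among its factors.
\item Conjugacy in $G$ has no complete real-valued Borel invariant, even on a comeagre set.
\item $G$ contains a Cantor set of homeomorphisms none of which is a factor of another.
\end{enumerate}
\end{cor}

\begin{proof}
Every conjugate of $h\in G$ is a factor of $h$, which gives (1) for $k=1$. Projecting to the first coordinate gives it for all $k$. Statement (2) follows from the Baire category theorem.

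For (3), the Kuratowski--Ulam theorem shows that a Borel invariant $\iota$ on a comeagre set satisfies, for comeagrely many $h$, $\iota(ghg^{-1})=\iota(h)$ for comeagrely many $g$. So it agrees on a comeagre set with a conjugation invariant Baire measurable function. By (P4) and the topological zero-one law, it is constant on a comeagre set, which must meet more than one conjugacy class, by (1).

For (4), the factor relation on $G$ is analytic and so has the Baire property. It is therefore meagre in $G^2$, by Theorem \ref{Summary} and the Kuratowski--Ulam theorem, and we can apply Mycielski's theorem. For these standard tools, see \cite[8.41, 8.46 and 19.1]{Kechris1995}.
\end{proof}

\end{document}
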